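\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\newcommand{\gf}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
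\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\hCC}{\widehat{CC}}

\title{The index theorem for Lie algebroids via the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Blom--Posthuma index theorem for Lie algebroids over ringed spaces, for Hochschild homology and all variants of cyclic homology. The local Riemann--Roch theorem is proved along the way, without a formula for the cyclic cocycle on the Weyl algebra. We evaluate an abstract equivariant cocycle on the Koszul complex, where a single term survives, and this determines the Todd class. Compatibility with the Hochschild--Kostant--Rosenberg map then follows from the Poincar\'e lemma and a count of weights.
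\end{abstract}

\maketitle

\section*{Introduction}

A Lie algebroid has a de Rham complex and an enveloping algebra. For the tangent sheaf these consist of differential forms and of differential operators, and the Todd class appears when the cyclic homology of the operators is compared with the forms \cite{ft,bnt}. Blom and Posthuma \cite{bp} extended this comparison to all locally free Lie algebroids over ringed spaces. Our purpose is to give a short proof of their theorem, including its local part.

To state it, let $(X,\calO)$ be a space ringed in commutative algebras over a field $\gf$ of characteristic zero. Let $\calL$ be a Lie algebroid, locally free of rank $r$, with Chevalley--Eilenberg complex $(\Omega_\calL,d_\calL)$. Let $\calE$ be a locally free $\calO$-module of rank $m$, and let $\calU(\calL;\calE)=\calE\otimes_\calO\calU(\calL)\otimes_\calO\calE^\vee$ be the twisted enveloping algebra, with the inclusion $i:\calO\to\calU(\calL;\calE)$. All gradings are cohomological and $u$ has degree $2$. For a graded $\gf[u]$-module $W$, we write $CC^W$ for the sheafified complex $(C[[u]]\otimes_{\gf[u]}W,\,b+uB)$, where $C$ denotes normalized Hochschild chains. To keep track of the powers of $u$ we use the complex
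\[
\calR=\sum_{p\geq0}u^{-p}\,\Omega_\calL^{\geq p}[u]\subset\Omega_\calL[u^{\pm1}],
\]
which satisfies $u^r\calR\subset\Omega_\calL[u]$. It receives the Hochschild--Kostant--Rosenberg map
\[
HKR_\calL(f_0\otimes\cdots\otimes f_n)=\frac{u^{-n}}{n!}\,f_0\,d_\calL f_1\cdots d_\calL f_n .
\]
The Todd class $\Td(\calL)$ and the Chern character $\Ch(\calE)$ are regarded as elements of $\mathbb H^0(X,\calR)$, by multiplying their components of degree $2j$ by $(-u)^{-j}$.

\begin{maintheorem}[Blom--Posthuma]
Let $W$ be a graded $\gf[u]$-module.
\begin{itemize}
\item[$i)$] There is a canonical morphism, natural in $W$,
\[
\Phi^W:CC^W(\calU(\calL;\calE))\longrightarrow(\Omega_\calL\otimes_\gf W)[2r]
\]
in the derived category of sheaves on $X$.
\item[$ii)$] In this category the following diagram commutes:
\[
\xymatrix{
CC^W(\calO)\ar[d]_{i}\ar[rr]^{HKR_\calL}&&\calR\otimes_{\gf[u]}W\ar[d]^{\cup\,u^r\Td(\calL)\Ch(\calE)}\\
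CC^W(\calU(\calL;\calE))\ar[rr]_{\Phi^W}&&(\Omega_\calL\otimes_\gf W)[2r].}
\]
In particular $\Phi^{\gf[u]}(1)=u^r\Td(\calL)\Ch(\calE)$.
\end{itemize}
\end{maintheorem}

For $W=\gf[u^{\pm1}]$ both complexes on the right are, up to shift, $\Omega_\calL((u))$, and we obtain the main theorem of \cite{bp}. The choices $W=\gf$, $\gf[u]$ and $\gf[u^{\pm1}]/u\gf[u]$ give its Hochschild, negative cyclic and cyclic versions.

In \cite{bp} the theorem is reduced, by a \v Cech calculation with Poincar\'e--Birkhoff--Witt maps, to the local Riemann--Roch theorem for an explicit cocycle on the Weyl algebra, which is then quoted. This local theorem goes back to Feigin and Tsygan \cite{ft}. Feigin, Felder and Shoikhet \cite{ffs} prove it by evaluating integrals over simplices on special arguments, after showing by Lie algebra cohomology that these arguments suffice. The cyclic case is treated in \cite{ppt,willwacher}, and the short proof of the algebraic index theorem in \cite{cd} takes the local theorem as input. Gui, Li and Xu \cite{glx} use the Gauss--Manin connection to reduce it to one-loop Feynman diagrams. Bressler, Nest and Tsygan \cite{bnt} let a fundamental class in reduced cyclic homology act on the periodic complex, and compute its boundary with a formula of Brodzki; their result is applied to symplectic Lie algebroids in \cite{nt}. This last proof is the closest to ours. It too obtains the cocycle from the Hochschild homology of the Weyl algebra, makes the decisive calculation in the Cartan model, and globalizes through relative Lie algebra cochains.

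Our method rests on one lemma, used twice. A curved algebra has a Chern cycle, built from its curvature, and if the connection can be made flat, this cycle is homologous to the image of the cycle $1$. For the Fedosov connection, the lemma shows that $\Phi(1)$ is the product of $\Ch(\calE)$ with the characteristic class of a universal power series $\kappa$. For the equivariant de Rham differential of $\gf^r$, it expresses $\kappa\cdot\prod_i(1-e^{-x_i/u})$ as the value of the cocycle on an explicit chain. That chain vanishes in lengths below $2r$, and the cocycle vanishes in lengths above $2r$. The one remaining term is $x_1\cdots x_r$, so $\kappa$ is the Todd series.

The ingredients are classical. Obtaining the Todd class as the quotient of the Euler class by the Chern character of the Koszul complex goes back to \cite{bs,as}. The use of superconnections follows \cite{quillen,mq}, and the vanishing of supertraces is the one found in heat equation proofs of the index theorem \cite{bgv}. For curved Hochschild complexes and their invariance under a change of connection, see \cite{gj,pp}. What seems to be new is that together they prove the local theorem from nothing more than the degree and the normalization of the cocycle. We use no result of \cite{bp} and no earlier form of the Riemann--Roch theorem. Apart from standard formalism, we quote only Rinehart's Poincar\'e--Birkhoff--Witt theorem and the Hochschild homology of polynomial and Weyl algebras.

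Section \ref{sla} sets up formal coordinates on a Lie algebroid. Section \ref{slrr} contains the proof of the local theorem. Part $i)$ is proved in Section \ref{sc} and part $ii)$ in Section \ref{sit}. Appendix \ref{cyclic} fixes our conventions for cyclic chains and states the facts about them that we use.

\section{Lie algebroids and formal coordinates}\label{sla}

In this section we map $\calU(\calL;\calE)$ to the flat sections of a bundle of Weyl algebras over a resolution of $\Omega_\calL$. This is the algebraic form of Gelfand--Kazhdan formal geometry, as in \cite{yekutieli,cvdb}. It requires neither a covering nor a connection.

\subsection{The Weyl algebra}
Let $\sfP=\gf[y_1,\ldots,y_r]$, let $\sfD=\sfP[\partial_1,\ldots,\partial_r]$ be its algebra of differential operators, and put $\sfD_m=\sfD\otimes\End(\gf^m)$. The algebraic group $H=GL_r\times GL_m$ acts on $\sfP\otimes\gf^m$, and by conjugation on $\sfD_m$. The scalars in $GL_r$ define a grading by \emph{weight}, in which $y_i$ has weight $1$ and $\partial_i$ has weight $-1$. The Lie algebra
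\[
\g=\Big\{\sum_ia_i\partial_i+M\ :\ a_i\in\sfP,\ M\in\sfP\otimes\End(\gf^m)\Big\}\subset\sfD_m
\]
has finite dimensional weight spaces $\g_n$, $n\geq-1$. Here $\g_{-1}$ is spanned by the $\partial_i$, and $\g_0=\gl_r\oplus\gl_m$ is the Lie algebra of $H$, with $\xi\in\gl_r$ embedded as $\sum\xi_{ij}y_i\partial_j$.

If $V=\bigoplus_w V_w$ is graded by weight, $\calK\hot V$ denotes the space of series $\sum_{w\geq w_0}v_w$ with $v_w\in\calK\otimes V_w$. Multilinear operations that are homogeneous for the weight extend to such series, since each weight receives finitely many contributions.

\subsection{Jets}
We recall some standard facts from \cite[\S4.2]{cvdb}. The sheaf of jets $\calJ=\mathcal Hom_\calO(\calU(\calL),\calO)$ is a commutative $\calO$-algebra, whose product is dual to the coproduct of $\calU(\calL)$. Let $\m$ be the kernel of $\phi\mapsto\phi(1)$. By the Poincar\'e--Birkhoff--Witt theorem \cite{rinehart}, $\calJ$ is $\m$-adically complete, with associated graded algebra $\Sym\calL^\vee$. The formulas
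\[
(\nabla^\calJ_l\phi)(D)=l(\phi(D))-\phi(lD),\qquad(D'\cdot\phi)(D)=\phi(DD')
\]
define a flat $\calL$-connection by derivations and an $\calO$-linear action of $\calU(\calL)$, and these commute. Under the action, sections of $\calL$ act by derivations, and $f\in\calO$ acts as multiplication by a jet with value $f$ at $1$.

Using this action, form $\calM=(\calE\otimes_\calO\calU(\calL))\otimes_{\calU(\calL)}\calJ$. It is a $\calJ$-module with $\calM/\m\calM=\calE$. It inherits the flat connection and carries a commuting action of $\calU(\calL;\calE)$. A frame of $\calE$ identifies $\calM$ with $\calJ^m$, and $\calU(\calL;\calE)$ with the matrices over $\calU(\calL)$.

\subsection{The Fedosov connection}
A \emph{coordinate system} is a pair of $\calO$-linear sections of the projections $\m\to\calL^\vee$ and $\calM\to\calE$. Together with frames of $\calL^\vee$ and $\calE$, it identifies $\calJ$ with $\calO[[y]]$ and $\calM$ with $\bigoplus_{a=1}^m\calO[[y]]v_a$. Locally coordinate systems exist, and they are obtained from a given one by the substitutions
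\begin{equation}\label{subst}
y_i\mapsto y_i+\sum_{|\alpha|\geq2}\lambda_{i,\alpha}y^\alpha,\qquad
v_a\mapsto v_a+\sum_{a',\,|\alpha|\geq1}\lambda_{a,a',\alpha}y^\alpha v_{a'}.
\end{equation}
Regard the $\lambda$'s as indeterminates. For different local choices, each new $\lambda$ is an affine function over $\calO$ of finitely many old ones. The rings $\calO[\lambda]$ therefore glue to a sheaf of $\calO$-algebras $\calO'$, over which there is a tautological coordinate system. Put
\[
\calA=\Omega_\calL\otimes_{\Omega_{\calO/\gf}}\Omega_{\calO'/\gf},
\]
where the K\"ahler forms $\Omega_{\calO/\gf}$ map to $\Omega_\calL$ by the anchor. This is a sheaf of commutative dg algebras, locally equal to $\Omega_\calL\otimes_\gf\gf[\lambda,d\lambda]$. Let $F^p\calA$ be the ideal generated by $\Omega_\calL^p$, so that $F^{r+1}\calA=0$. By the polynomial Poincar\'e lemma, the inclusions $\Omega_\calL\to\calA$ and $\Omega_\calL^{\geq p}\to F^p\calA$ are quasi-isomorphisms.

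\begin{proposition}\label{fedosov}
Local frames of $\calL$ and $\calE$ determine an element $\omega=\sum_{n\geq-1}\omega_n\in\calA^1\hot\g$ and an algebra homomorphism $T:\calU(\calL;\calE)\to\calA^0\hot\sfD_m$ with the following properties.
\begin{itemize}
\item[$i)$] $d\omega+\omega^2=0$, and $dT(D)+[\omega,T(D)]=0$ for all $D$.
\item[$ii)$] For $f\in\calO$, $T(f)$ lies in $\calA^0\hot\sfP$ and has constant term $f$.
\item[$iii)$] A change of frames $g\in H(\calO)$ replaces $T$ by $gTg^{-1}$ and $\omega$ by $g\omega g^{-1}-dg\,g^{-1}$.
\item[$iv)$] The coefficients of $\omega_0$ lie in $F^1\calA$.
\end{itemize}
\end{proposition}

\begin{proof}
The tautological coordinate system identifies the $\m$-adic completions of $\calA\otimes_\calO\calJ$ and $\calA\otimes_\calO\calM$ with $\calA[[y]]$ and $\calA[[y]]^m$. The flat connection extends to a differential on each. Write it as $d+\omega$, so that $\omega$ is $\calA$-linear. On $\calA[[y]]$ it is a derivation, hence a formal vector field. By the Leibniz rule, on $\calA[[y]]^m$ it differs from this vector field by a matrix of power series. Thus $\omega\in\calA^1\hot\g$.

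Similarly, $\calU(\calL)$ is generated by elements that act on $\calJ$ by derivations or by multiplications. So $\calU(\calL;\calE)$ acts on $\calA[[y]]^m$ by matrix differential operators in $y$, and this defines $T$. Now $i)$ says that the connection is flat and commutes with the action, and $ii)$ restates how functions act. Part $iii)$ holds because the tautological coordinate system does not depend on the frames. Finally, modulo $F^1\calA$ we have $\omega=\Sigma^{-1}d_\lambda\Sigma$, where $\Sigma$ is the substitution \eqref{subst}. Since $\Sigma$ is the identity plus terms of positive weight, $iv)$ follows.
\end{proof}

\section{The local Riemann--Roch theorem}\label{slrr}

This section is pure algebra. The operators $b$, $B$, $L$, $\iota$ and $\str$ on Hochschild chains $a_0[a_1|\cdots|a_n]$ are defined in Appendix \ref{cyclic}.

\subsection{Curved algebras}
Let $\calK$ be a commutative dg algebra. A \emph{curved algebra} over $\calK$ is a graded unital $\calK$-algebra $\calB$, with a derivation $\nabla$ of degree $1$ extending the differential of $\calK$ and an element $R\in\calB^2$, such that $\nabla^2=[R,-]$ and $\nabla R=0$. Taking chains over $\calK$, and products separately in each degree, put
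\[
\hCC(\calB)=\prod_{n\geq0,\ j\in\mathbb Z}u^jC_n(\calB),\qquad\bb=b+uB+L_\nabla+\iota_R .
\]
The relations \eqref{cartan} give $\bb^2=0$.

Any $A\in\calB^1$ defines a new curved structure $(\nabla+[A,-],\,R+\nabla A+A^2)$. By \eqref{cartan}, the even operator $\iota_A$ commutes with $B$ and $\iota_R$, while $[\iota_A,b]=L_A$, $[\iota_A,L_\nabla]=\iota_{\nabla A}$ and $[\iota_A,L_A]=2\iota_{A^2}$. Hence
\begin{equation}\label{gauge}
e^{\iota_A}\,\bb\,e^{-\iota_A}=b+uB+L_{\nabla+[A,-]}+\iota_{R+\nabla A+A^2}.
\end{equation}
In other words, $e^{-\iota_A}$ is a chain map from the complex of the new structure to that of the old one.

The basic example is $\gf[z]$, with $z$ of degree $2$, $\nabla=0$ and $R=z$. We give $z$ weight $1$.

\begin{lemma}\label{chern}
There is a cycle $c\in\hCC(\gf[z])$ of degree $0$ whose weight zero term is $1$. The chain $c^{(j)}=L_{d/dz}^j\,c$ is a cycle homologous to $(-u)^{-j}c$.
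\end{lemma}

\begin{proof}
In each degree $\hCC(\gf[z])$ is the product of its weight components. The operator $b+uB$ preserves the weight and is acyclic in positive weights by Proposition \ref{homology}, while $\iota_z$ raises the weight. So the projection onto the weight zero part $\gf[u^{\pm1}]$ is a surjective quasi-isomorphism, and $c$ exists. As $\iota_z(1)=1[z]=Bz$, the weight one term of $c$ is $-z/u$. Since $\iota_1=0$, the operator $L_{d/dz}$ commutes with $\bb$. The cycle $c^{(1)}$ has weight zero term $-1/u$, so it is homologous to $-c/u$. Now iterate.
\end{proof}

Fix $c$. For any curved algebra, the substitution $z\mapsto R$ gives a cycle $c(R)\in\hCC(\calB)$, which we call the \emph{Chern cycle}. Note that $c(0)=1$.

\begin{lemma}\label{flat}
If $A\in\calB^1$ satisfies $R+\nabla A+A^2=0$, then $c(R)$ is homologous in $\hCC(\calB)$ to
\[
e^{-\iota_A}(1)=\sum_{n\geq0}(-1)^n\,1[\underbrace{A|\cdots|A}_{n}].
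\]
\end{lemma}

\begin{proof}
Extend scalars to $\calK[t,dt]$, and let $R_t$ be the curvature of the structure defined by $tA$. By \eqref{gauge}, $e^{-\iota_{tA}}c(R_t)$ is a cycle for $d_t+\bb$, and each of its components is polynomial in $t$. It restricts to $c(R)$ at $t=0$ and to $e^{-\iota_A}(1)$ at $t=1$. The integral over $[0,1]$ of its $dt$-component bounds the difference.
\end{proof}

\subsection{The equivariant cocycle}
Let $\gf[\gl_r]$ be the ring of polynomial functions of $\xi\in\gl_r$, with linear functions in degree $2$. The \emph{Cartan complex} consists of the finite sums of $GL_r$-equivariant maps $\sigma:C_n(\sfD)\to\gf[\gl_r][u]$, written $\sigma_\xi$, with the differential
\[
\sigma_\xi\mapsto\sigma_\xi\circ(b+uB+\iota_\xi).
\]
Its square is $\sigma_\xi\mapsto-\sigma_\xi\circ L_\xi$, which vanishes by equivariance. Let $\gamma\in C_{2r}(\sfD)$ be the invariant Hochschild cycle \eqref{generator}.

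\begin{proposition}\label{cocycle}
The Cartan complex contains a cocycle $\tau$ of degree $2r$ with $\tau(\gamma)=1$, unique up to a coboundary. It vanishes on $C_n(\sfD)$ for $n>2r$.
\end{proposition}

\begin{proof}
Filter by the polynomial degree in $(\xi,u)$. This filtration is finite in each total degree. All spaces involved are sums of finite dimensional representations of $GL_r$, so taking equivariant maps is exact. By Proposition \ref{homology}, the first page of the spectral sequence is the free $\gf[\gl_r]^{GL_r}[u]$-module on the class dual to $\gamma$, which has degree $2r$. It lies in even degrees, so the spectral sequence degenerates, and evaluation on $\gamma$ identifies the cohomology in degree $2r$ with $\gf$. Finally, $\tau$ maps $C_n(\sfD)$ to polynomials of degree $2r-n$, and these are zero for $n>2r$.
\end{proof}

Since $\tau$ is polynomial in $u$ and vanishes on long chains, it can be evaluated on the infinite chains above.

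\subsection{The Todd class}
In the next statement $R$ is an element of the Weyl algebra inside $c(R+S)$, and a matrix elsewhere.

\begin{theorem}[Local Riemann--Roch]\label{lrr}
Let $\calK$ be a nonnegatively graded commutative algebra and $V$ a finite dimensional graded vector space. For $R\in\calK^2\otimes\gl_r$ and $S\in\calK^2\otimes\End^0(V)$, we have in $\calK((u^{-1}))$
\[
\tau_R\big(\str c(R+S)\big)=\det\Big(\frac{R}{1-e^{-R/u}}\Big)\,\str e^{-S/u}.
\]
\end{theorem}

\begin{proof}
Put $\kappa(\xi)=\tau_\xi(c(\xi))$, an invariant formal power series on $\gl_r$. The map $x\mapsto\tau_\xi(x(\xi))$ kills the boundaries in $\hCC(\gf[z])$, so Lemma \ref{chern} gives $\tau_\xi(c^{(j)}(\xi))=(-u)^{-j}\kappa(\xi)$. Since $R$ and $S$ commute in $\calK\otimes\sfD\otimes\End(V)$, Taylor's formula in each tensor factor gives $\str c(R+S)=\sum_j\frac1{j!}\str(S^j)\,c^{(j)}(R)$. Hence
\begin{equation}\label{mult}
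\tau_R\big(\str c(R+S)\big)=\kappa(R)\,\str e^{-S/u}.
\end{equation}

It remains to compute $\kappa$. By invariance it is enough to do so for $\xi=\sum x_iy_i\partial_i$, over $\calK=\gf[x_1,\ldots,x_r]$ with the $x_i$ in degree $2$ and zero differential. Let $V$ be the exterior algebra on generators $\psi_1,\ldots,\psi_r$ of degree $1$, and let $\psi_i^*=\partial/\partial\psi_i$. Consider the equivariant de Rham differential
\[
A=\sum_i\big(\partial_i\psi_i-x_iy_i\psi_i^*\big)\in\calK\otimes\sfD\otimes\End(V).
\]
It has degree $1$, and
\[
A^2=-(\xi+S),\qquad S=\sum_ix_i\psi_i\psi_i^*.
\]
The $\calK$-subalgebra generated by $A$ is therefore curved, with $\nabla=0$ and curvature $\xi+S$, and Lemma \ref{flat} applies to $A$. The map $\tau_\xi\circ\str$ kills $\bb$-boundaries, because $\tau$ is a cocycle and $\str\circ\,\iota_S=0$. Together with \eqref{mult}, this gives
\begin{equation}\label{koszul}
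\kappa(\xi)\prod_{i=1}^r(1-e^{-x_i/u})=\sum_{n\geq0}(-1)^n\,\tau_\xi\big(\str 1[\underbrace{A|\cdots|A}_n]\big).
\end{equation}

The terms with $n>2r$ vanish by Proposition \ref{cocycle}. Next, a product of operators $\psi_i,\psi_i^*$ has supertrace zero unless all $2r$ of them occur. Indeed, if neither $\psi_i$ nor $\psi_i^*$ occurs, the $i$-th tensor factor of $V$ contributes $1-1$, and if only one of them occurs, the product changes the degree in $\psi_i$. So the terms with $n<2r$ vanish too.

For $n=2r$ each operator must occur exactly once. The supertrace is then alternating in their order, since anticommutators give shorter products, and it equals $1$ on $\psi_1^*\psi_1\cdots\psi_r^*\psi_r$. The sign $(-1)^r$ from the coefficients of $A$ cancels the Koszul sign $(-1)^{r(2r-1)}$ in \eqref{supertrace}, and we find
\[
\str 1[A|\cdots|A]=x_1\cdots x_r\,\gamma .
\]
Thus the right hand side of \eqref{koszul} is $x_1\cdots x_r$. As $\calK((u^{-1}))$ is a domain, $\kappa(\xi)=\prod_ix_i/(1-e^{-x_i/u})$.
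\end{proof}

\section{The character map}\label{sc}

We now combine the cocycle $\tau$ with the Fedosov connection to prove part $i)$ of the main theorem.

\subsection{The local formula}\label{local}
Let $\calK$ be a nonnegatively graded commutative dg algebra, and let $\omega\in\calK^1\hot\g$ satisfy $d\omega+\omega^2=0$. Write
\[
\theta=\omega_0,\qquad A=\omega-\theta,\qquad d\theta+\theta^2=R+S,
\]
with $R\in\calK^2\otimes\gl_r$ and $S\in\calK^2\otimes\gl_m$. Then $\calK\hot\sfD_m$ is a curved algebra with $\nabla=d+[\theta,-]$ and curvature $R+S$, and $A$ satisfies the hypothesis of Lemma \ref{flat}. For its chains we use the completed spaces $\calK\hot C_n(\sfD_m)$.

A Cartan cochain $\sigma$ is equivariant for the scalars, so it vanishes on chains of nonzero weight. Hence $\sigma_R\circ\tr$ is defined on completed chains. The invariance of $\sigma$ and $\tr$, together with the Bianchi identity, gives
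\[
d\circ\sigma_R\circ\tr=(-1)^{|\sigma|}\,\sigma_R\circ\tr\circ\,(d+L_\theta).
\]
Moreover $\tr\circ\,(b+uB+\iota_{R+S})=(b+uB+\iota_R)\circ\tr$. Therefore $\tau_R\circ\tr$ is a chain map for $\bb$, and changing $\tau$ by the coboundary of $\sigma$ changes this map by the homotopy $\sigma_R\circ\tr$. By \eqref{gauge}, the $\calK[u]$-linear map
\begin{equation}\label{phi}
\varphi=\tau_R\circ\tr\circ\,e^{-\iota_A}:\ \calK\hot C(\sfD_m)[u]\longrightarrow\calK[u]
\end{equation}
satisfies
\begin{equation}\label{chainmap}
d\circ\varphi=\varphi\circ(d+L_\omega+b+uB).
\end{equation}
It has degree $2r$ and vanishes on chains of length greater than $2r$.

\subsection{The global map}

\begin{proof}[Proof of part $i)$ of the main theorem]
Take $\calK=\calA$, with $\omega$ and $T$ as in Proposition \ref{fedosov}, and define
\[
\Phi(D_0[D_1|\cdots|D_n])=\varphi\big(T(D_0)[T(D_1)|\cdots|T(D_n)]\big).
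\]
Under a change of frames, $T$, $A$ and $R$ are conjugated by a section of $H(\calO)$. Since $\tau$ and $\tr$ are invariant, $\Phi$ is globally defined. On chains, $T$ commutes with $b$ and $B$, and its image is killed by $d+L_\omega$. So \eqref{chainmap} gives $d\circ\Phi=\Phi\circ(b+uB)$.

As $\Phi$ is polynomial in $u$ and vanishes on long chains, it extends to $C[[u]]$. Tensoring with $W$ and sheafifying, we obtain
\[
CC^W(\calU(\calL;\calE))\xrightarrow{\ \Phi\ }(\calA\otimes_\gf W)[2r]\xleftarrow{\ \sim\ }(\Omega_\calL\otimes_\gf W)[2r].
\]
This defines $\Phi^W$. It is natural in $W$ on the level of complexes, and so is compatible with the SBI-sequence. The only choice made is that of $\tau$. By Proposition \ref{cocycle} and \S\ref{local}, another choice changes $\Phi$ by a homotopy of the form $\sigma_R\circ\tr\circ\,e^{-\iota_A}\circ T$, which is global and extends to every $W$ for the same reasons.
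\end{proof}

\begin{remark}
The following comparison is not needed for the proof. The explicit cocycle of \cite{ffs,ppt,willwacher} is invariant and killed by $\iota_\xi$, so it is a choice of $\tau$ that does not depend on $\xi$. Local connections give, through their Poincar\'e--Birkhoff--Witt maps, families of coordinate systems parametrized by simplices. Pulling $\Phi$ back along these families and integrating yields the \v Cech formula of \cite{bp}, up to sign conventions.
\end{remark}

\section{The index theorem}\label{sit}

We prove part $ii)$ as an identity between relative Lie algebra cochains, which we then evaluate on the Fedosov connection.

\subsection{Characteristic classes}\label{cw}
By Proposition \ref{fedosov}, $\theta$ is a connection on $\calL^\vee\oplus\calE$ with coefficients in $F^1\calA$. The induced curvatures of $\calL$ and $\calE$ are $-R^t$ and $S$. An invariant polynomial of degree $j$ in these curvatures is a closed global section of $F^j\calA$, and so defines a class in $\mathbb H^{2j}(X,\Omega_\calL^{\geq j})$.

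These are the usual Chern--Weil classes, which are defined in \cite{bp} from $\calL$-connections $\nabla_i$ on the members of a covering. Indeed, on $U_{i_0\ldots i_n}\times\Delta^n$ we have the two connections $\theta$ and $\sum_at_a\nabla_{i_a}$, both compatible with the faces. Their connection forms lie in $F^1$, so their Chern--Simons transgression lies in $F^j$. Its integrals over the simplices form a \v Cech cochain of $F^j\calA$, whose total coboundary is the difference of the two cocycles, as in \cite{dupont}.

The Todd class and the Chern character belong to the series $\det(Y/(1-e^{-Y}))$ and $\tr e^Y$. With the powers of $-u$ inserted as in the introduction, $u^r\Td(\calL)\Ch(\calE)$ is therefore represented by
\begin{equation}\label{indexform}
I=\det\Big(\frac{R}{1-e^{-R/u}}\Big)\,\tr e^{-S/u}.
\end{equation}
The coefficient of $u^{r-j}$ in $I$ lies in $F^j\calA$. So multiplication by $I$ maps $\calR$ to $\calA[u]$, and after tensoring with $W$ it represents the right vertical arrow in the main theorem.

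\subsection{Relative cochains}
Let $G$ be the exterior algebra on $\bigoplus_n\g_n^*$, with the Chevalley--Eilenberg differential. The tautological element $\omega\in G^1\hot\g$ satisfies $d\omega+\omega^2=0$, so $\varphi$ and $I$ are defined over $G$ by \eqref{phi} and \eqref{indexform}. Let $G_+\subset G$ be generated by the $\g_n^*$ with $n\neq0$. Both $A$ and $R+S$, which is the weight zero part of $-A^2$, are $H$-invariant and have coefficients in $G_+$.

The relative cochains of $(\g,H)$ with trivial coefficients form the complex $G_+^H$. Those with values in the Hochschild cochains of $\sfP$ form
\[
N=\Hom_H(C(\sfP),G_+).
\]
We extend its elements $G$-linearly, and give $N[u^{\pm1}]$ the usual differential
\[
d_N\eta=d\circ\eta-(-1)^{|\eta|}\,\eta\circ(d+L_\omega+b+uB).
\]
By \eqref{chainmap}, the restriction of $\varphi$ to $C(\sfP)$ is a cocycle of degree $2r$ in this complex.

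\begin{lemma}\label{weights}
\begin{itemize}
\item[$i)$] $N$ is finite dimensional and vanishes in degrees greater than $2r$.
\item[$ii)$] Evaluation on the chain $1$ is a quasi-isomorphism $N[u^{\pm1}]\to G_+^H[u^{\pm1}]$.
\end{itemize}
\end{lemma}

\begin{proof}
A monomial in $G_+$ with $q$ factors from $\g_{-1}^*$ and $q'$ other factors has weight at most $q-q'$, and $q\leq r$. A normalized chain of length $n$ in $C(\sfP)$ has weight at least $n$. Elements of $N$ preserve the weight, so a nonzero component has $n\leq q-q'$. Its degree is then $n+q+q'\leq2q\leq2r$. Only finitely many monomials have nonnegative weight, which completes the proof of $i)$.

The evaluation is surjective, and its kernel consists of the cochains supported in positive weights. Filter the kernel by the degree in $G_+$. On the graded pieces the differential is dual to $b+uB$, so they are acyclic by Proposition \ref{homology} and complete reducibility. This proves $ii)$.
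\end{proof}

\begin{proposition}\label{unit}
The cocycles $\varphi(1)$ and $I$ are cohomologous in $G_+^H[u^{\pm1}]$.
\end{proposition}

\begin{proof}
The algebra $\calB=(G_+\hot\sfD_m)^H$ of basic elements is preserved by $\nabla$ and contains $A$ and $R+S$. So it is a curved algebra over $G_+^H$, and by \S\ref{local}, $\tau_R\circ\tr$ is a chain map $\hCC(\calB)\to G_+^H[u^{\pm1}]$. It sends $e^{-\iota_A}(1)$ to $\varphi(1)$ by definition, and $c(R+S)$ to $I$ by Theorem \ref{lrr}. Now apply Lemma \ref{flat}.
\end{proof}

\subsection{Compatibility with the HKR map}
A choice of frames determines a map of dg algebras $G\to\calA$, which sends the tautological $\omega$ to that of Proposition \ref{fedosov}. For $\eta\in N[u^{\pm1}]$, this substitution gives a map
\[
\eta T:C(\calO)\to\calA[u^{\pm1}].
\]
It does not depend on the frames, since $\eta$ is equivariant and involves only $A$. As $d+L_\omega$ kills the image of $T$, we have
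\begin{equation}\label{descent}
(d_N\eta)T=d\circ\eta T-(-1)^{|\eta|}\,\eta T\circ(b+uB).
\end{equation}
For example $\varphi T=\Phi\circ i$. The HKR map is also of this form.

\begin{lemma}\label{hkr}
There is a cocycle $\chi\in N[u^{\pm1}]$ of degree $0$ with $\chi(1)=1$ and $\chi T=HKR_\calL$.
\end{lemma}

\begin{proof}
Let $(\Omega_\sfP,d_y)$ be the de Rham algebra of $\sfP$, with one-forms in degree $-1$. The map $\mu$ of Proposition \ref{homology} intertwines $d+L_\omega+b+uB$ with the differential $Q=d+L_\omega+u\,d_y$ of $G\hot\Omega_\sfP[u^{\pm1}]$. Let $\varepsilon$ be the continuous $G[u^{\pm1}]$-algebra map from this algebra to $G[u^{\pm1}]$ with
\[
\varepsilon(y_i)=0,\qquad\varepsilon(d_yy_i)=-u^{-1}\omega_{-1}(y_i).
\]
It kills $y_i$ and $Qy_i$. These elements are topological generators and $Q^2=0$, so $\varepsilon\circ Q=d\circ\varepsilon$. Thus $\chi=\varepsilon\circ\mu$ is a cocycle in $N[u^{\pm1}]$, and $\chi(1)=1$. For $f\in\calO$, Proposition \ref{fedosov} gives, after substitution in $\calA$,
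\[
\varepsilon(Tf)=f,\qquad u\,\varepsilon(d_yTf)=\varepsilon(QTf)=d_\calL f .
\]
Hence $\chi T=HKR_\calL$.
\end{proof}

\begin{proof}[Proof of part $ii)$ of the main theorem]
The cocycle $\varphi-I\chi\in N[u^{\pm1}]$ has degree $2r$, and its value on $1$ is exact by Proposition \ref{unit}. By Lemma \ref{weights} $ii)$ it equals $d_N\eta$ for some $\eta$ of degree $2r-1$. A negative power of $u$ in $\eta$ would have a coefficient of degree at least $2r+1$, so $\eta\in N[u]$ by Lemma \ref{weights} $i)$. Now \eqref{descent} and Lemma \ref{hkr} give
\[
\Phi\circ i-I\cdot HKR_\calL=d\circ\eta T+\eta T\circ(b+uB).
\]
The homotopy $\eta T$ is globally defined, is polynomial in $u$, and vanishes on long chains. It therefore extends to $CC^W(\calO)$ for every $W$. By \S\ref{cw}, this is the commutativity of the diagram.
\end{proof}

\appendix
\section{Hochschild and cyclic chains}\label{cyclic}

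\subsection{Operations}
Let $\calB$ be a graded unital algebra over a graded commutative ring $\calK$. The normalized chains of length $n$ are $C_n(\calB)=\calB\otimes_\calK(s\bar\calB)^{\otimes n}$, where $\bar\calB=\calB/\calK$ and $s$ has degree $-1$. For $x=a_0[a_1|\cdots|a_n]$, put $\epsilon_j=|a_0|+\sum_{k=1}^j(|a_k|-1)$ and
\begin{align*}
bx&=(-1)^{\epsilon_0}a_0a_1[a_2|\cdots|a_n]+\sum_{j=1}^{n-1}(-1)^{\epsilon_j}a_0[\cdots|a_ja_{j+1}|\cdots]\\
&\qquad-(-1)^{(|a_n|-1)\epsilon_{n-1}}a_na_0[a_1|\cdots|a_{n-1}],\\
Bx&=\sum_{j=0}^n\pm\,1[a_j|\cdots|a_n|a_0|\cdots|a_{j-1}],\\
\iota_ax&=\sum_{j=0}^n(-1)^{(|a|-1)\epsilon_j}a_0[a_1|\cdots|a_j|a|a_{j+1}|\cdots|a_n].
\end{align*}
The sign in $B$ is the Koszul sign of the permutation of $sa_0,\ldots,sa_n$. A derivation $\delta$ acts on chains by the Leibniz rule, with $\delta s=(-1)^{|\delta|}s\delta$. We call this operator $L_\delta$, and write $L_a$ when $\delta=[a,-]$. Besides $b^2=B^2=[b,B]=0$, one has the standard relations between graded commutators (see \cite{loday,gj})
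\begin{equation}\label{cartan}
\begin{gathered}
{}[b,\iota_a]=-L_a,\qquad[L_\delta,\iota_a]=(-1)^{|\delta|}\iota_{\delta a},\qquad[L_\delta,L_{\delta'}]=L_{[\delta,\delta']},\\
[B,\iota_a]=[\iota_a,\iota_{a'}]=[b,L_\delta]=[B,L_\delta]=0 .
\end{gathered}
\end{equation}

For a finite dimensional graded vector space $V$, the supertrace $\str:C(\sfD\otimes\End V)\to C(\sfD)$ is
\begin{equation}\label{supertrace}
a_0M_0[a_1M_1|\cdots|a_nM_n]\mapsto(-1)^{\sum_k(n-k)|M_k|}\str(M_0\cdots M_n)\,a_0[a_1|\cdots|a_n].
\end{equation}
We write $\tr$ when $V=\gf^m$. The supertrace commutes with $b$, $B$, $L_a$ and $\iota_a$ for $a\in\sfD$. For $M\in\End^0(V)$ we have $\str\circ L_M=0$ by cyclicity, and $\str\circ\,\iota_M=0$ because chains are normalized.

\subsection{Two homology computations}
With $(e_1,\ldots,e_{2r})=(y_1,\partial_1,\ldots,y_r,\partial_r)$, put
\begin{equation}\label{generator}
\gamma=\sum_{\pi\in S_{2r}}\operatorname{sgn}(\pi)\,1[e_{\pi(1)}|\cdots|e_{\pi(2r)}]\in C_{2r}(\sfD).
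\end{equation}
This chain is invariant, since $GL_r$ acts on the span of the $e_k$ with determinant $1$.

\begin{proposition}\label{homology}
\begin{itemize}
\item[$i)$] Let $P$ be a polynomial algebra on finitely many even generators of weight $1$. The map $\mu(f_0[f_1|\cdots|f_n])=\frac1{n!}f_0\,df_1\cdots df_n$ is a quasi-isomorphism $(C(P),b)\to(\Omega_P,0)$. It commutes with derivations of $P$ and satisfies $\mu B=d\mu$. Consequently $(C(P)[u^{\pm1}],b+uB)$ is acyclic in every positive weight.
\item[$ii)$] The homology of $(C(\sfD),b)$ is one dimensional, spanned by $\gamma$.
\end{itemize}
\end{proposition}

Part $i)$ is the Hochschild--Kostant--Rosenberg theorem \cite[\S3.2]{loday}. Its last assertion follows from the Poincar\'e lemma, since each weight component of $C(P)$ is finite dimensional. For part $ii)$, the Koszul bimodule resolution of $\sfD$ identifies the Hochschild homology in length $n$ with the polynomial de Rham cohomology of $\gf^{2r}$ in degree $2r-n$; see \cite{ft,ffs}.

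\end{document}
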